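\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\mm}{\mathcal{M}}
\newcommand{\md}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gh}{\nabla_h}
\newcommand{\lh}{\Delta_h}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\init}{\phi_{\mathrm{init}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Linear schemes for the degenerate Cahn--Hilliard equation]{Linear schemes of arbitrary order for the Cahn--Hilliard equation with degenerate mobility: bounds, energy dissipation and convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $s\ge1$ we construct a linear scheme of order $s$ in time for the Cahn--Hilliard equation with degenerate mobility in up to three dimensions. For all time steps $\tau$ and mesh sizes $h$, the scheme keeps the solution in $(-1,1)$, conserves mass and dissipates the original energy. For data of finite energy and entropy, which may contain pure phases, it converges along subsequences to an Elliott--Garcke weak solution satisfying the energy inequality. For smooth solutions separated from $\pm1$ the error is $O(\tau^s+h^2)$. Neither result couples $\tau$ to $h$. With the Flory--Huggins potential and a cut-off level near $1$, a step consists of one linear solve and an explicit cut-off. With the quartic or deep-quench potential, $O(\log\log(1/\tau))$ further solves are needed at some steps where the cut-off acts.
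\end{abstract}

\maketitle

\section{Introduction}

The Cahn--Hilliard equation \cite{CH} is the basic conservative model of phase separation in a binary mixture. When diffusion takes place mainly along interfaces, the mobility is taken to vanish in the pure phases \cite{DaiDu,EG}. We study
\begin{equation}\label{CH}
\phi_t=\dv(\mm(\phi)\nabla\mu),\qquad \mu=-\eps^2\Delta\phi+F'(\phi)
\end{equation}
on $Q=\Omega\times(0,T)$, where $\Omega=(0,L)^d$ and $d\le3$, with periodic boundary conditions. The initial value satisfies $|\init|\le1$ and has mean $\bar\phi\in(-1,1)$. We assume throughout:
\begin{itemize}
\item[(A1)] $\mm\in C^1[-1,1]$, $\mm>0$ on $(-1,1)$ and $\mm(\pm1)=0$;
\item[(A2)] $F\in C[-1,1]\cap C^2(-1,1)$, $F''\ge-\kappa$ for some $\kappa\ge0$, and $P:=\mm F''$ extends continuously to $[-1,1]$.
\end{itemize}
This covers $\mm(\phi)=(1-\phi^2)^m$ with $m\ge1$, combined with the quartic potential $\frac14(1-\phi^2)^2$, the deep-quench potential $\frac12(1-\phi^2)$, or the Flory--Huggins potential
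\[
F(\phi)=\tfrac{\theta_0}{2}\big[(1+\phi)\ln(1+\phi)+(1-\phi)\ln(1-\phi)\big]-\tfrac{\theta_c}{2}\phi^2,\qquad\theta_0>0.
\]

Equation \eqref{CH} conserves mass and formally satisfies the \emph{energy dissipation law}
\[
\frac{d}{dt}E[\phi]=-\int_\Omega\mm(\phi)|\nabla\mu|^2,\qquad E[\phi]=\int_\Omega\Big(\frac{\eps^2}{2}|\nabla\phi|^2+F(\phi)\Big).
\]
Elliott and Garcke \cite{EG} constructed weak solutions with $|\phi|\le1$. The equation has no comparison principle, and the bound comes instead from an estimate, going back to \cite{BF}, for the \emph{entropy} $\int_\Omega G(\phi)$, where
\[
G''=1/\mm,\qquad G(0)=G'(0)=0 .
\]
A discretization should retain the bound, since otherwise the mobility can change sign and the potential can be undefined.

For the Allen--Cahn equation, which is of second order, linear structure-preserving schemes are well developed; see \cite{DJLQ,LYZ} for constant mobility. For degenerate mobility, Fu, Hou, Qiao and Zhang \cite{FHQZ} introduced a dynamic stabilization. Their first-order scheme preserves the maximum bound and dissipates the energy for every step size. Their second-order scheme uses an extrapolated predictor and one linear solve, and its energy exceeds the initial energy by at most $O(\tau^4+h^4)$ under a step restriction. A first-order finite element scheme is given in \cite{DE}. The stabilized schemes of \cite{FHQZ} obtain the bound from a discrete maximum principle, which is not available for \eqref{CH}.

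For degenerate fourth-order equations, the schemes with a full structure theory are mostly nonlinear and of first order in time. Barrett, Blowey and Garcke \cite{BBG} impose the bound through a variational inequality and prove convergence in one dimension. Entropy-consistent mobilities \cite{GR,ZB} led to convergence in several dimensions for nonlinear schemes \cite{BNS,Grun}. The upwind finite volume schemes of \cite{BCKP} preserve the bound and the energy law unconditionally, and the schemes of \cite{GT} satisfy the bound up to a truncation parameter. The method of \cite{GK} has arbitrary degree in space, with energy decay proved before its limiter is applied. For the logarithmic potential, nonlinear schemes of order one and two are analyzed in \cite{CWWW}. Bounds can be imposed on high-order methods by multipliers, projections or variational inequalities \cite{CS,LRSZ,SW,WLZ}, and \cite{CWZ} adds a multiplier for the energy. We know of no linear scheme for \eqref{CH}, even of first order, for which the bound, mass conservation, the original energy law and convergence to a weak solution have all been proved.

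This paper provides such schemes, of every order in time. The main results are the following.
\begin{itemize}
\item \textbf{Unconditional structure preservation.} The bound, the mass and the decay of the original energy hold for all $\tau$ and $h$ (Theorem \ref{thm:structure}). No auxiliary energy is used, and no nonlinear system is solved.
\item \textbf{Convergence in the degenerate regime.} As $\tau,h\to0$ independently, subsequences converge to weak solutions in the sense of \cite{EG} (Theorem \ref{thm:weak}). No regularity or separation of the solution is assumed. The proof rests on an entropy estimate that survives the linearization and the cut-off.
\item \textbf{Arbitrary order.} The same schemes have error $O(\tau^s+h^2)$ for smooth separated solutions, again with no relation between $\tau$ and $h$ (Theorem \ref{thm:error}).
\item \textbf{Few linear solves.} One solve per step suffices for the Flory--Huggins potential, and for any potential whenever the cut-off does not act. In all cases there are $O(\log\log(1/\tau))$ solves per step, independently of $h$.
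\end{itemize}

Several ingredients are borrowed. The edge mobility is that of \cite{GR,ZB}. Runge--Kutta methods are linearized by extrapolation as in \cite{ALL}. Our cut-off combines the truncation of \cite{LYZ} with a scaling in the manner of \cite{ZS}. The idea of a solution-dependent stabilization is taken from \cite{FHQZ}. The new difficulty is that restoring the mass after a truncation costs energy of \emph{first} order in the overshoot, whereas a step dissipates energy of \emph{second} order in the increment. We pay this cost with a stabilization confined to a thin layer near the pure phases. Its strength is located by bisection, so that it is large enough for the energy law and small enough for the entropy estimate.

Section \ref{sec:scheme} defines the schemes and proves their structural properties. Section \ref{sec:conv} contains the entropy estimate, the convergence theorem and the error estimate. Section \ref{sec:concl} lists what remains open.

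\section{Dynamically stabilized Runge--Kutta schemes}\label{sec:scheme}

\subsection{The scheme}
Divide $\Omega$ into cubes of side $h$, and let $\mathbb V_h$ be the space of periodic grid functions on their centers. The difference quotient $\gh v$ is defined on the edges joining neighboring nodes. We write $\dv_h$ for the negative adjoint of $\gh$ and set $\lh=\dv_h\gh$. On both nodes and edges, $\ip{\cdot}{\cdot}$ is the Euclidean product times $h^d$, with norm $\|\cdot\|$. The discrete energy is
\[
E_h[v]=\tfrac{\eps^2}{2}\|\gh v\|^2+\ip{F(v)}{1}.
\]
On an edge where $v$ has end values $a,b\in(-1,1)$, let
\[
\mm_h[v]=\overline\mm(a,b):=\Big(\int_0^1\frac{dt}{\mm(a+t(b-a))}\Big)^{-1},\qquad A[v]u=-\dv_h(\mm_h[v]\gh u).
\]
Thus $\mm_h[v]$ is the value of $\mm$ at a point between $a$ and $b$, and
\begin{equation}\label{chain}
\mm_h[v]\,\gh G'(v)=\gh v .
\end{equation}

Fix a cut-off level $\ell\in(|\bar\phi|,1)$ and put
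\[
K_\mm=\max_{[-1,1]}\mm,\qquad \eta=\min_{[-\ell,\ell]}\mm,\qquad \Lambda=\max_{[-\ell,\ell]}|F''| .
\]
Let $v\in\mathbb V_h$ have mean $\bar\phi$. Write $\mathcal Tv=\max\{-\ell,\min\{v,\ell\}\}$, and set
\[
m_\pm(v)=\ip{(\pm v-\ell)_+}{1},\qquad m(v)=m_+(v)+m_-(v),\qquad r=m_+(v)-m_-(v).
\]
The \emph{conservative cut-off} is given by the explicit formula
\begin{equation}\label{Pi}
\Pi v=(1-\theta)\mathcal Tv+\theta\ell\operatorname{sgn}r,\qquad
\theta=\frac{|r|}{|r|+|\Omega|(\ell-\bar\phi\operatorname{sgn}r)} .
\end{equation}
For $\Phi\in C^2[-\ell,\ell]$ with $\Phi''\ge-\kappa_\Phi$, let $\Phi_\ell$ be the $C^1$ extension of $\Phi$ that is affine on each side of $[-\ell,\ell]$, and define
\begin{equation}\label{Gamma}
\Gamma_\pm(\Phi)=\frac{\Phi(\pm\ell)-\min_{[-\ell,\ell]}\Phi+2\kappa_\Phi}{\ell-|\bar\phi|}\mp\Phi'(\pm\ell).
\end{equation}
We use this with $\kappa_F=\kappa$ and $\kappa_G=0$. Let $E_{h,\ell}$ be $E_h$ with $F$ replaced by $F_\ell$, and put $\Gamma=\max\{0,\Gamma_+(F),\Gamma_-(F)\}$. Since $\mp F'(\pm\ell)\le|F'(0)|+\kappa$, the number $\Gamma$ stays bounded as $\ell\to1$. For the Flory--Huggins potential $\pm F'(\pm\ell)\to\infty$, so $\Gamma=0$ once $\ell$ is close enough to $1$.

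Let $0<c_1<\dots<c_s=1$ be the Radau IIA nodes and $l_1,\dots,l_s$ their Lagrange polynomials. Set $a_{ij}=\int_0^{c_i}l_j$ and $b_j=a_{sj}$. The matrix $(a_{ij})$ is invertible, the $b_j$ are positive, and the quadrature $(b_j,c_j)$ is exact up to degree $2s-2$; see \cite{HW}. Let $\tau=T/N$ and $t_n=n\tau$. With a constant $\sigma\in(0,1]$ that depends only on $s$ and is fixed in the proofs below, define
\begin{equation}\label{par}
\beta_0=\frac{\eps}{\sqrt{K_\mm\tau}},\qquad \beta=\max\Big\{\beta_0,\frac\Lambda\sigma\Big\},\qquad S=\beta-\beta_0,\qquad \varrho=\frac{\Gamma}{\sigma\beta},
\end{equation}
and $k_*=\max\{1,\lceil\log_2(1/\tau)\rceil\}$. The initial value is $\phi^0=\Pi v^0$, where $v^0$ consists of the cell averages of $\init$. The dynamically stabilized Runge--Kutta (DsRK) scheme computes $\phi^{n+1}$ from $\phi^n$ as follows.

\medskip\noindent\textbf{Step 1} (prediction).
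For $n\ge1$, extrapolate the stage increments $\delta_j^{n-1}$ retained from the previous step:
\[
y_i=\sum_{j=1}^sl_j(1+c_i)\big(\delta^{n-1}_j-\delta^{n-1}_s\big),\qquad 1\le i\le s.
\]
For $n=0$, take any $y_i$ with $\|\gh y_i\|^2+\tau^{-1/2}\|y_i\|^2\le1$, for instance $y_i=0$. Set $\hat\phi_i=\phi^n+y_i$ if this gives
\begin{equation}\label{adm}
\|\hat\phi_i\|_\infty\le\ell,\qquad \tfrac12\mm_h[\phi^n]\le\mm_h[\hat\phi_i]\le2\mm_h[\phi^n]\qquad\text{for all }i.
\end{equation}
Otherwise set $\hat\phi_i=\phi^n$ for all $i$. In both cases \eqref{adm} holds. Put
\[
A_i=A[\hat\phi_i],\qquad q_i=\int_0^1F''\big(\phi^n+t(\hat\phi_i-\phi^n)\big)\,dt,
\]
so that $|q_i|\le\Lambda$, and $q_i$ is the secant slope of $F'$ between $\phi^n$ and $\hat\phi_i$.

\medskip\noindent\textbf{Step 2} (linear system).
Let $\chi$ be the indicator of the layer $\{|\phi^n|>\ell-\varrho\}$. For an integer $0\le k\le k_*$, put $w=S+(2^k-1)\beta\chi$. \emph{Trial $k$} is the following linear system for $z_i,\mu_i\in\mathbb V_h$, $1\le i\le s$:
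\begin{align}
z_i&=-\tau A_i\mu_i,\qquad \delta_i=\sum_{j=1}^sa_{ij}z_j,\qquad \phi_i=\phi^n+\delta_i,\label{s1}\\
\mu_i&=-\eps^2\lh\phi_i+F'(\hat\phi_i)+q_i(\phi_i-\hat\phi_i)+wz_i .\label{s2}
\end{align}
With $\delta_\circ=\sum_il_i(0)\delta_i$, its \emph{dissipation} is
\begin{equation}\label{D}
\md=\sum_{i=1}^sb_i\big(\tau\ip{A_i\mu_i}{\mu_i}+\ip{wz_i}{z_i}\big)+\frac{\eps^2}{2}\|\gh\delta_\circ\|^2 .
\end{equation}

\medskip\noindent\textbf{Step 3} (cut-off and choice of $k$).
A trial \emph{passes} if
\begin{equation}\label{test}
E_h[\Pi\phi_s]\le E_h[\phi^n]-\tfrac14\md .
\end{equation}
If trial $0$ passes, retain it. If not, compute trial $k_*$. If trial $k_*$ passes, bisect between a failing and a passing index until trial $k-1$ fails and trial $k$ passes, and retain trial $k$. In these two cases the step is \emph{accepted}, and $\phi^{n+1}=\Pi\phi_s$. If trials $0$ and $k_*$ both fail, retain trial $k_*$ and set $\phi^{n+1}=\phi^n$; we call this a \emph{null step}. The dissipation of the retained trial is denoted by $\md^n$.

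\begin{remark}
For $s=1$ and $\hat\phi_1=\phi^n$, with $\tilde\phi=\phi_1$, the scheme reads
\begin{gather*}
\frac{\tilde\phi-\phi^n}{\tau}=\dv_h(\mm_h[\phi^n]\gh\mu),\qquad \phi^{n+1}=\Pi\tilde\phi,\\
\mu=-\eps^2\lh\tilde\phi+F'(\phi^n)+\big(F''(\phi^n)+w\big)(\tilde\phi-\phi^n).
\end{gather*}
For any $s$, the constant $S$ vanishes when $\tau\le\sigma^2\eps^2/(K_\mm\Lambda^2)$. Trial $0$ is then an unstabilized, linearly implicit Radau method. Neither $\mm$ nor $F$ is regularized.
\end{remark}

\begin{remark}
An acceptance test makes the energy monotone by construction, but it could also stop the evolution. The point of Theorem \ref{thm:structure} is that the test can fail only when the dissipation is small. In particular, a null step occurs only when the computed flux is nearly zero.
\end{remark}

\subsection{The bound, mass conservation and energy dissipation}
We begin with the cut-off.

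\begin{lemma}\label{lem:cut}
Let $v\in\mathbb V_h$ have mean $\bar\phi$. Then $\Pi v$ has mean $\bar\phi$, and
\[
\|\Pi v\|_\infty\le\ell,\qquad\|\gh\Pi v\|\le\|\gh v\|,\qquad\ip{|\Pi v-v|}{1}\le2m(v).
\]
Moreover, for $\Phi$ as in \eqref{Gamma},
\begin{equation}\label{cutPhi}
\ip{\Phi(\Pi v)-\Phi_\ell(v)}{1}\le\Gamma_+(\Phi)m_+(v)+\Gamma_-(\Phi)m_-(v).
\end{equation}
In particular, $E_h[\Pi v]\le E_{h,\ell}[v]+\Gamma m(v)$.
\end{lemma}

\begin{proof}
We have $\ip{\mathcal Tv}{1}=|\Omega|\bar\phi-r$. The function $\Pi v-\mathcal Tv$ has one sign, and by \eqref{Pi} its integral is $r$. This gives the mean and the $L^1$ bound. Since $0\le\theta<1$, $\Pi v$ is obtained by applying a $1$-Lipschitz map with values in $[-\ell,\ell]$ to $v$. This gives the other two bounds.

By the definition of $\Phi_\ell$,
\[
\ip{\Phi(\mathcal Tv)-\Phi_\ell(v)}{1}=-\Phi'(\ell)m_+(v)+\Phi'(-\ell)m_-(v).
\]
For $a,b\in[-\ell,\ell]$, the inequality $\Phi''\ge-\kappa_\Phi$ gives
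\[
\Phi((1-\theta)a+\theta b)\le\Phi(a)+\theta\big(\Phi(b)-\min\Phi+2\kappa_\Phi\big).
\]
If $r\ne0$, take $a=\mathcal Tv$ and $b=\ell\operatorname{sgn}r$, and use $\theta|\Omega|\le m_{\operatorname{sgn}r}(v)/(\ell-|\bar\phi|)$. If $r=0$, then $\Pi v=\mathcal Tv$. In both cases \eqref{cutPhi} follows.
\end{proof}

The next identity is the algebraic stability of the Radau IIA method, with its remainder made explicit.

\begin{lemma}\label{lem:radau}
Let $\delta_i=\sum_ja_{ij}z_j$ and $\delta_\circ=\sum_il_i(0)\delta_i$. For every $u\in\mathbb V_h$,
\[
2\sum_{i=1}^sb_i\ip{\gh(u+\delta_i)}{\gh z_i}=\|\gh(u+\delta_s)\|^2-\|\gh u\|^2+\|\gh\delta_\circ\|^2 .
\]
\end{lemma}

\begin{proof}
Since $\sum_ib_iz_i=\delta_s$, we may take $u=0$. Write $(\cdot,\cdot)=\ip{\gh\cdot}{\gh\cdot}$, and let
\[
U(t)=\sum_jz_j\int_0^tl_j,\qquad V(t)=\sum_j\delta_jl_j(t),\qquad p(t)=\prod_j(1-t/c_j).
\]
Comparing values at $0,c_1,\dots,c_s$ gives $U=V-p\,\delta_\circ$. Exactness of the quadrature and integration by parts yield
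\[
\sum_ib_i(\delta_i,z_i)=\int_0^1(V,U')=\tfrac12(\delta_s,\delta_s)-\tfrac12(\delta_\circ,\delta_\circ)+(\delta_\circ,\delta_\circ)+\int_0^1p\,(V',\delta_\circ).
\]
The last integrand has degree at most $2s-2$ and vanishes at the nodes, so its integral is zero.
\end{proof}

Below, $C_s$ denotes constants that depend only on $s$, and in particular not on $\sigma$. Since $(a_{ij})$ is invertible, any bound on a seminorm of all the $z_i$ is equivalent to the same bound for all the $\delta_i$, up to such a constant.

\begin{lemma}\label{lem:lin}
Assume $\|\phi^n\|_\infty\le\ell$, and let $\sigma$ be sufficiently small in terms of $s$. Then every trial has a unique solution, the $\delta_i$ have mean zero, and
\begin{gather}
\sum_{i=1}^s\big(\eps^2\|\gh\delta_i\|^2+\beta\|\delta_i\|^2+2^k\beta\|\chi\delta_i\|^2\big)\le C_s\md,\label{coer}\\
E_{h,\ell}[\phi_s]-E_h[\phi^n]\le-(1-C_s\Lambda/\beta)\md\le-\tfrac34\md .\label{linen}
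\end{gather}
If $\md$ and $\md'$ are the dissipations of trials $k$ and $k'\le k$ of the same step, then
\begin{equation}\label{mono}
\md\le C_s\md' .
\end{equation}
\end{lemma}

\begin{proof}
By the definition of $q_i$, equation \eqref{s2} can be written as
\begin{equation}\label{s2b}
\mu_i=\rho-\eps^2\lh\delta_i+q_i\delta_i+wz_i,\qquad\rho=-\eps^2\lh\phi^n+F'(\phi^n).
\end{equation}
Consider a solution of \eqref{s1} and \eqref{s2b}, for the moment with arbitrary $\rho\in\mathbb V_h$. The $z_i$, and hence the $\delta_i$, have mean zero. Put $Z^2=\sum_i\|z_i\|^2$ and $H^2=\eps^2\sum_i\|\gh\delta_i\|^2$.

By \eqref{adm} we have $A_j\le4A_i$ as quadratic forms. Therefore
\begin{equation}\label{cross}
|\ip{\mu_i}{z_j}|=\tau|\ip{A_j\mu_j}{\mu_i}|\le2\big(\tau\ip{A_j\mu_j}{\mu_j}\big)^{1/2}\big(\tau\ip{A_i\mu_i}{\mu_i}\big)^{1/2}\le C_s\md .
\end{equation}
Also $|\ip{wz_i}{z_j}|\le C_s\md$. Subtract \eqref{s2b} for the indices $i$ and $s$, which eliminates $\rho$, and test with $\delta_i-\delta_s$. This gives
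\[
\eps^2\|\gh(\delta_i-\delta_s)\|^2\le C_s(\md+\Lambda Z^2).
\]
Now $\delta_s=\delta_\circ-\sum_il_i(0)(\delta_i-\delta_s)$, and $\md$ controls $\eps^2\|\gh\delta_\circ\|^2$. Hence $H^2\le C_s(\md+\Lambda Z^2)$. Testing \eqref{s1} with $z_i$ gives
\[
\beta_0\|z_i\|^2\le\big(\tau\ip{A_i\mu_i}{\mu_i}\big)^{1/2}\eps\|\gh z_i\|\le C_s\md^{1/2}H .
\]
Together with $SZ^2\le C_s\md$, this yields $\beta Z^2\le C_s(\md+\Lambda Z^2)$. Since $\Lambda\le\sigma\beta$, the last term is absorbed when $\sigma$ is small. Thus $\beta Z^2+H^2\le C_s\md$. As $2^k\beta=w+\beta_0$ on the layer, \eqref{coer} follows.

Next test \eqref{s2b} with $b_iz_i$, sum over $i$, and use Lemma \ref{lem:radau} with $u=0$:
\begin{equation}\label{ident}
\md+\ip{\rho}{\delta_s}+\tfrac{\eps^2}{2}\|\gh\delta_s\|^2=-\sum_ib_i\ip{q_i\delta_i}{z_i}\le C_s\frac\Lambda\beta\md .
\end{equation}
For small $\sigma$ it follows that
\begin{equation}\label{dual}
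\md\le-2\ip{\rho}{\delta_s}.
\end{equation}
If $\rho=0$, then $\md=0$, so $z_i=0$ and $\mu_i=0$. The square linear system is therefore uniquely solvable. For the actual $\rho$, the bound $|F_\ell''|\le\Lambda$ gives
\[
E_{h,\ell}[\phi_s]-E_h[\phi^n]\le\ip{\rho}{\delta_s}+\tfrac{\eps^2}{2}\|\gh\delta_s\|^2+\tfrac\Lambda2\|\delta_s\|^2 .
\]
With \eqref{ident} and \eqref{coer}, this proves \eqref{linen}.

Finally, mark the quantities of trial $k'$ with primes. The two trials share $\rho$, $A_i$ and $q_i$, so
\[
-\ip{\rho}{\delta_s}=-\ip{\mu_s'}{\delta_s}+\eps^2\ip{\gh\delta_s'}{\gh\delta_s}+\ip{q_s\delta_s'}{\delta_s}+\ip{w'z_s'}{\delta_s}.
\]
Each term is at most $C_s(\md\md')^{1/2}$. For the first, argue as in \eqref{cross}. For the next two, use \eqref{coer} and $\Lambda\le\beta$. For the last, use $0\le w'\le w$. Now \eqref{dual} gives \eqref{mono}.
\end{proof}

\begin{theorem}[Structure preservation of the DsRK scheme]\label{thm:structure}
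Let $s\ge1$, and let $\sigma$ be sufficiently small in terms of $s$. For all $\tau,h>0$ and $\ell\in(|\bar\phi|,1)$, the DsRK scheme is well defined and satisfies
\[
\|\phi^n\|_\infty\le\ell<1,\qquad\ip{\phi^n}{1}=|\Omega|\bar\phi,\qquad E_h[\phi^{n+1}]\le E_h[\phi^n].
\]
Moreover:
\begin{itemize}
\item[(i)] At an accepted step, $E_h[\phi^{n+1}]-E_h[\phi^n]\le-\frac14\md^n$. At a null step,
\[
\md^n\le C_s\Gamma^2|\Omega|K_\mm^{1/2}\eps^{-1}\tau^{3/2}.
\]
\item[(ii)] The retained trial satisfies $\|(w-S)z_i\|^2\le C_s\Gamma^2|\Omega|$ for all $i$.
\item[(iii)] A step solves at most $2+\lceil\log_2k_*\rceil$ linear systems. If $\Gamma=0$, or if $\|\phi_s\|_\infty\le\ell$ in trial $0$, the step is accepted after exactly one solve.
\end{itemize}
\end{theorem}

\begin{proof}
Solvability, the bound and mass conservation follow by induction from Lemmas \ref{lem:cut} and \ref{lem:lin}. The energy inequalities follow from Step 3. For every trial, the same lemmas give
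\begin{equation}\label{cost}
E_h[\Pi\phi_s]-E_h[\phi^n]\le-(1-C_s\Lambda/\beta)\md+\Gamma m(\phi_s)\le-\tfrac34\md+\Gamma m(\phi_s).
\end{equation}
Hence the trial passes whenever $\Gamma m(\phi_s)=0$. Bisection of an interval of length $k_*$ takes at most $\lceil\log_2k_*\rceil$ trials, so (iii) holds.

Now let $\Gamma>0$. Outside the layer, $(|\phi_s|-\ell)_+\le(|\delta_s|-\varrho)_+\le\delta_s^2/(4\varrho)$. Inside it, $(|\phi_s|-\ell)_+\le|\delta_s|$. By \eqref{par}, \eqref{coer} and Young's inequality, for small $\sigma$,
\[
\Gamma m(\phi_s)\le\frac{\sigma\beta}{4}\|\delta_s\|^2+\Gamma|\Omega|^{1/2}\|\chi\delta_s\|\le\frac14\md+\frac{C_s\Gamma^2|\Omega|}{2^k\beta}.
\]
Comparing \eqref{cost} with \eqref{test}, we obtain
\begin{equation}\label{fail}
\text{trial $k$ fails}\quad\Longrightarrow\quad 2^k\beta\,\md\le C_s\Gamma^2|\Omega| .
\end{equation}
With $k=k_*$, $2^{-k_*}\le\tau$ and $\beta\ge\beta_0$, this completes (i).

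If the retained index is $k=0$, then $w=S$ and (ii) is trivial. Otherwise trial $k$ or trial $k-1$ has failed. By \eqref{fail} and \eqref{mono}, in both cases $2^k\beta\md^n\le C_s\Gamma^2|\Omega|$. Then \eqref{coer} gives
\[
\|(w-S)z_i\|^2\le(2^k\beta)^2\|\chi z_i\|^2\le C_s2^k\beta\md^n\le C_s\Gamma^2|\Omega|.\qedhere
\]
\end{proof}

\begin{remark}
Part (ii) is the purpose of the bisection. Always taking $k=k_*$ would give (i), but the argument would then not bound $wz_i$ in $L^2$, and the entropy estimate needs this bound. The proof of the theorem concerns one step at a time and uses only \eqref{adm} about the predictor, so it also applies to variable time steps.
\end{remark}

\section{Convergence analysis}\label{sec:conv}

\subsection{Discrete entropy estimate}
In this subsection and the next we assume $\init\in H^1(\Omega)$ and $G(\init)\in L^1(\Omega)$, where all Sobolev spaces are periodic. We consider any sequence of discretizations with
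\begin{equation}\label{regime}
\tau\to0,\qquad h\to0,\qquad\ell\to1,\qquad\sqrt\tau/\eta\to0 .
\end{equation}
The last condition only restricts the choice of $\ell$. For $\mm=(1-\phi^2)^m$, one can take $\ell=1-\tau^\nu$ with $0<\nu<1/(2m)$. We discard finitely many terms of the sequence when needed, and $C$ denotes constants that are uniform along it.

Since $\Lambda\le\|P\|_\infty/\eta$, we have $\Lambda\sqrt\tau\to0$. Hence $S=0$, $\beta=\beta_0$ and $\varrho\le C\sqrt\tau$. By (A1), $\mm(\xi)\le C(1-|\xi|)$, so $|G'(\pm\ell)|\to\infty$. Dominated convergence gives
\[
\frac{G(\ell)}{G'(\ell)}=\int_0^\ell\frac{G'(\xi)}{G'(\ell)}\,d\xi\to0,
\]
and likewise at $-\ell$. Consequently
\begin{equation}\label{gamma}
\gamma:=\min\{-\Gamma_+(G),-\Gamma_-(G)\}\to\infty .
\end{equation}
By \eqref{cutPhi}, the cut-off therefore lowers the entropy by at least $\gamma$ times the overshoot.

Jensen's inequality gives $\|\gh v^0\|\le\|\nabla\init\|_{L^2}$ and $\ip{G_\ell(v^0)}{1}\le\int_\Omega G(\init)$. Also $m(v^0)\le(1-\ell)|\Omega|$. By Lemma \ref{lem:cut}, with grid functions regarded as piecewise constant,
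\begin{equation}\label{data}
\phi^0\to\init\text{ in }L^2,\qquad\limsup E_h[\phi^0]\le E[\init],\qquad\ip{G(\phi^0)}{1}\le C .
\end{equation}

From now on, stage quantities belong to the retained trial of step $n$, and we omit the index $n$ when it is clear. Put $\md^{-1}=1$ and $\md_*^n=\md^n+\md^{n-1}$. Theorem \ref{thm:structure} gives
\begin{equation}\label{ap1}
\|\gh\phi^n\|+\|wz_i\|\le C,\qquad\sum_n\md_*^n\le C,\qquad\md^n\le C\tau^{3/2}\ \text{ at null steps}.
\end{equation}
By \eqref{coer}, \eqref{D} and Step 1, each of $v=\delta_i$, $z_i$, $\hat\phi_i-\phi^n$, $\phi_i-\hat\phi_i$ satisfies the first of the bounds
\begin{equation}\label{ap2}
\|\gh v\|^2+\tau^{-1/2}\|v\|^2\le C\md_*^n,\qquad\quad\tau\eta\|\gh\mu_i\|^2\le C\md^n .
\end{equation}
In particular, $\|\gh\phi_i\|+\|\gh\hat\phi_i\|\le C$. Since $\Lambda^2\tau\le C$, the term $R_i=q_i(\phi_i-\hat\phi_i)$ satisfies
\begin{equation}\label{R}
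\tau\|R_i\|^2\le C\sqrt\tau\,\md_*^n .
\end{equation}
Let $m^n=m(\phi_s)$ at accepted steps and $m^n=0$ at null steps.

\begin{theorem}[Entropy estimate of the DsRK scheme]\label{thm:entropy}
Under \eqref{regime},
\[
\max_n\ip{G(\phi^n)}{1}+\gamma\sum_nm^n+\tau\sum_n\sum_{i=1}^sb_i\|\lh\phi_i^n\|^2\le C .
\]
In particular, the total overshoot $\sum_nm^n$ tends to zero.
\end{theorem}

\begin{proof}
Testing \eqref{s2} with $-\lh\phi_i$ gives
\begin{align*}
\ip{\gh\mu_i}{\gh\phi_i}={}&\eps^2\|\lh\phi_i\|^2+\ip{\gh F'(\hat\phi_i)}{\gh\hat\phi_i}\\
&+\ip{\gh F'(\hat\phi_i)}{\gh(\phi_i-\hat\phi_i)}-\ip{R_i+wz_i}{\lh\phi_i}.
\end{align*}
The second term on the right is at least $-\kappa\|\gh\hat\phi_i\|^2\ge-C$. The third is bounded in modulus by $C\Lambda(\md_*^n)^{1/2}\le C(1+\md^n_*/\tau)$. For the fourth we use \eqref{ap1}, \eqref{R} and Young's inequality. Thus
\begin{equation}\label{H2}
\tfrac{\eps^2}{2}\tau\|\lh\phi_i\|^2\le\tau\ip{\gh\mu_i}{\gh\phi_i}+C(\tau+\md_*^n).
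\end{equation}

Consider an accepted step. Since $0\le G_\ell''\le1/\eta$ and $\delta_s=\sum_ib_iz_i$, Taylor's formula and \eqref{ap2} give
\begin{align*}
\ip{G_\ell(\phi_s)-G(\phi^n)}{1}&\le\ip{G'(\phi^n)}{\delta_s}+\frac{\|\delta_s\|^2}{2\eta}\\
&\le\sum_ib_i\ip{G'(\hat\phi_i)}{z_i}+C\frac{\sqrt\tau}{\eta}\md_*^n .
\end{align*}
By \eqref{s1}, \eqref{chain} and \eqref{ap2},
\[
\ip{G'(\hat\phi_i)}{z_i}=-\tau\ip{\gh\mu_i}{\gh\hat\phi_i}\le-\tau\ip{\gh\mu_i}{\gh\phi_i}+C\sqrt{\tau/\eta}\;\md_*^n .
\]
We add \eqref{cutPhi} with $\Phi=G$, and use \eqref{H2} and \eqref{regime}, to obtain
\begin{equation}\label{entstep}
\ip{G(\phi^{n+1})-G(\phi^n)}{1}+\gamma m^n+\tfrac{\eps^2}{2}\tau\sum_ib_i\|\lh\phi_i\|^2\le C(\tau+\md_*^n).
\end{equation}

At a null step, \eqref{ap1} and \eqref{ap2} give $\|\gh\mu_i\|^2\le C\sqrt\tau/\eta\le C$. So $\ip{\gh\mu_i}{\gh\phi_i}\le C$, and \eqref{H2} again implies \eqref{entstep}. Summing over $n$ and using \eqref{data}, \eqref{ap1} and $G\ge0$ proves the estimate. The last assertion follows from \eqref{gamma}.
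\end{proof}

\subsection{Convergence to a weak solution}
Following \cite{EG}, we call $(\phi,J)$ a \emph{weak solution} of \eqref{CH} if
\[
\phi\in C([0,T];L^2)\cap L^\infty(0,T;H^1)\cap L^2(0,T;H^2),\qquad J\in L^2(Q)^d,
\]
if $|\phi|\le1$, $\phi(0)=\init$ and $\phi_t+\dv J=0$ in distributions, and if
\begin{equation}\label{flux}
\int_QJ\cdot\psi=-\int_Q\Big(\eps^2\Delta\phi\,\dv(\mm(\phi)\psi)+P(\phi)\nabla\phi\cdot\psi\Big)
\end{equation}
for all smooth periodic vector fields $\psi$. Let $\phi_h(t)=\phi^n$ for $t\in[t_n,t_{n+1})$, and $\phi_h(T)=\phi^N$.

\begin{theorem}[Convergence of the DsRK scheme]\label{thm:weak}
Let $s\ge1$, $\init\in H^1(\Omega)$ and $G(\init)\in L^1(\Omega)$. Every sequence satisfying \eqref{regime} has a subsequence along which
\[
\phi_h\to\phi\ \text{ in }L^\infty(0,T;L^2),\qquad\gh\phi_h\to\nabla\phi\ \text{ in }L^2(Q)^d,
\]
where $(\phi,J)$ is a weak solution of \eqref{CH}. For every $t\in[0,T]$, with the convention $0/0=0$,
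\begin{equation}\label{EDI}
E[\phi(t)]+\int_0^t\!\!\int_\Omega\frac{|J|^2}{\mm(\phi)}\le E[\init].
\end{equation}
\end{theorem}

\begin{proof}
We regard edge functions as vector fields whose $j$th component is constant on the cells shifted by $h\mathbf e_j/2$. Split $[t_n,t_{n+1})$ into subintervals of lengths $b_1\tau,\dots,b_s\tau$. On the $i$th one, set
\[
\phi_h^\sharp=\phi_i,\quad\hat\phi_h=\hat\phi_i,\quad J_h=-\mm_h[\hat\phi_i]\gh\mu_i,\quad R_h=R_i,\quad W_h=wz_i .
\]
Let $J_h^\circ$ equal $J_h$ at accepted steps and $0$ at null steps. By \eqref{ap1}--\eqref{R} and Theorem \ref{thm:entropy}, the functions $J_h$, $W_h$ and $\lh\phi_h^\sharp$ are bounded in $L^2(Q)$. By the same estimates, the following tend to zero in $L^2(Q)$: $R_h$, $J_h-J_h^\circ$, the differences $\phi_h^\sharp-\phi_h$ and $\hat\phi_h-\phi_h$, and the discrete gradients of these two differences.

\emph{Compactness.} By \eqref{s1} and Lemma \ref{lem:cut},
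\begin{equation}\label{cont}
\phi^{n+1}-\phi^n=-\dv_h\int_{t_n}^{t_{n+1}}J_h^\circ\,dt+g^n,\qquad\ip{|g^n|}{1}\le2m^n .
\end{equation}
Sum this from $n$ to $n'-1$ and test with $\phi^{n'}-\phi^n$:
\[
\|\phi^{n'}-\phi^n\|^2\le C|t_{n'}-t_n|^{1/2}+4\sum_jm^j .
\]
The last sum tends to zero. By the gradient bound and the Kolmogorov--Riesz theorem, the values $\phi_h(t)$ lie in a compact subset of $L^2(\Omega)$. The Arzel\`a--Ascoli argument therefore gives a subsequence with $\phi_h(t)\to\phi(t)$ in $L^2$, uniformly in $t$. The limit belongs to $C([0,T];L^2)\cap L^\infty(0,T;H^1)$, and satisfies $|\phi|\le1$ and $\phi(0)=\init$.

Passing to a further subsequence, we have $J_h\rightharpoonup J$, $\gh\phi_h^\sharp\rightharpoonup\nabla\phi$ and $\lh\phi_h^\sharp\rightharpoonup\Delta\phi$ in $L^2(Q)$. Thus $\phi\in L^2(0,T;H^2)$, and
\[
\int_Q|\gh\phi_h^\sharp|^2=-\int_Q\phi_h^\sharp\,\lh\phi_h^\sharp\longrightarrow-\int_Q\phi\,\Delta\phi=\int_Q|\nabla\phi|^2 .
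\]
Hence $\gh\phi_h^\sharp$, $\gh\phi_h$ and $\gh\hat\phi_h$ converge strongly to $\nabla\phi$. Translates by $O(h)$ of strongly convergent functions have the same limits. Testing \eqref{cont} with a smooth function and using $\sum_nm^n\to0$ gives $\phi_t+\dv J=0$.

\emph{Identification of the flux.} On each edge, $\mm_h[\hat\phi_h]\gh F'(\hat\phi_h)=P_h\gh\hat\phi_h$. Here $P_h$ is the average of $P$, with weight $1/\mm$, between the two end values of $\hat\phi_h$. So $P_h\to P(\phi)$ and $\mm_h[\hat\phi_h]\to\mm(\phi)$ boundedly and in measure. Let $\psi_h$ consist of the values of $\psi$ at edge midpoints, and put $B_h=\dv_h(\mm_h[\hat\phi_h]\psi_h)$. Then \eqref{s2} gives
\begin{equation}\label{dflux}
\int_QJ_h\cdot\psi_h=\int_Q\big(-\eps^2\lh\phi_h^\sharp+R_h+W_h\big)B_h-\int_QP_h\gh\hat\phi_h\cdot\psi_h .
\end{equation}

Write $\overline\mm(a,b)-\mm(a)=\omega(a,b)(b-a)$, with $\omega(a,a)=\mm'(a)/2$. The function $\omega$ is continuous on $(-1,1)^2$ and bounded by $\|\mm'\|_\infty$. At a node $x$,
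\[
B_h(x)=\mm(\hat\phi_h(x))\dv_h\psi_h(x)+\sum_{j=1}^d\sum_\pm\omega\big(\hat\phi_h(x),\hat\phi_h(x\pm h\mathbf e_j)\big)\,(\psi_h\gh\hat\phi_h)\big(x\pm\tfrac h2\mathbf e_j\big).
\]
On $\{|\phi|<1\}$ the factors $\omega$ converge in measure to $\mm'(\phi)/2$. On $\{|\phi|=1\}$ they are bounded and $\nabla\phi=0$ almost everywhere. Therefore $B_h\to B:=\dv(\mm(\phi)\psi)$ strongly in $L^2(Q)$.

It remains to show that $W_h$ drops out. Since $S=0$, it is supported where the indicator $\chi_h$ of $\{|\phi_h|>\ell-\varrho\}$ equals $1$. As $\ell-\varrho\to1$, we have $\chi_h\to0$ in measure on $\{|\phi|<1\}$. On $\{|\phi|=1\}$ we have $B=0$ almost everywhere, because $\mm(\pm1)=0$. Hence $\chi_hB_h\to0$ in $L^2(Q)$, and $\int_QW_hB_h\to0$. Passing to the limit in \eqref{dflux} gives \eqref{flux}.

\emph{Energy inequality.} Sum the first inequality of \eqref{cost} over the accepted steps. We have $\Lambda/\beta\to0$ and $\Gamma\sum_nm^n\to0$, and the null steps have total dissipation $O(\sqrt\tau)$. Hence, uniformly in $n$,
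\[
E_h[\phi^n]+\int_0^{t_n}\!\!\int_\Omega\frac{J_h^2}{\mm_h[\hat\phi_h]}\le E_h[\phi^0]+o(1),
\]
where the quotient is taken componentwise and summed. The integrand is at least $2J_h\cdot\psi-\mm_h[\hat\phi_h]\psi^2$ for any $\psi\in L^2(Q)^d$. Pass to the limit using \eqref{data}, the continuity of $F$ and weak lower semicontinuity of the gradient term. Taking the supremum over $\psi$ then gives \eqref{EDI}.
\end{proof}

\subsection{Error estimate}
Write $\|v\|_1^2=\|v\|^2+\|\gh v\|^2$. We use the standard discrete Poincar\'e and Sobolev inequalities for $d\le3$: if $v\in\mathbb V_h$ has mean zero, then
\[
\|v\|\le C\|\gh v\|,\qquad\|v\|_\infty\le C\|\lh v\|\le C\|\gh\lh v\| .
\]
We also use $\|v\|_\infty\le h^{-d/2}\|v\|$. The exact solution is identified with its nodal values.

\begin{theorem}[Error estimate of the DsRK scheme]\label{thm:error}
Let $\mm,F\in C^\infty(-1,1)$, and let $\phi\in C^{s+1}([0,T];C^6)$ solve \eqref{CH} with $|\phi|\le1-2\alpha$ for some $\alpha>0$. Assume $\ell\ge1-\alpha$ and $S=0$. Assume also that the first predictor satisfies
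\begin{equation}\label{start}
\|\phi^0+y_i-\phi(c_i\tau)\|_\infty+\|\phi^0+y_i-\phi(c_i\tau)\|_1\le C(\tau^s+h^2).
\end{equation}
There are $\tau_0,h_0>0$ such that, for $\tau\le\tau_0$ and $h\le h_0$, every step is accepted after one linear solve, and
\[
\max_n\|\phi^n-\phi(t_n)\|_1+\Big(\tau\sum_n\|\phi^n-\phi(t_n)\|_\infty^2\Big)^{1/2}\le C(\tau^s+h^2).
\]
The constants $\tau_0$, $h_0$ and $C$ do not depend on $\tau$, $h$ or $\ell$.
\end{theorem}

The conditions on $\ell$ and $S$ hold eventually under \eqref{regime}, so one choice of parameters serves for both Theorems \ref{thm:weak} and \ref{thm:error}. Condition \eqref{start} holds for the Taylor predictor $y_i=\sum_{j=1}^{s-1}(c_i\tau)^j\partial_t^j\phi(0)/j!$.

\begin{proof}
Let $\vartheta=\tau^s+h^2$, $u^n=\phi(t_n)$ and $u_i=\phi(t_n+c_i\tau)$. Define $z_i^*$ by $\sum_ja_{ij}z_j^*=u_i-u^n$, and put $\mu_i^*=-\eps^2\lh u_i+F'(u_i)$. Collocation differentiates polynomials of degree $s$ exactly, and $\overline\mm$ is smooth and symmetric. Taylor expansion therefore gives
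\begin{equation}\label{cons}
z_i^*=-\tau A[u_i]\mu_i^*+\tau r_i,\qquad\|r_i\|\le C\vartheta,\qquad\|\gh\mu_i^*\|_\infty\le C .
\end{equation}
For trial $0$ of step $n$, set
\begin{gather*}
e^n=\phi^n-u^n,\qquad e_i=\phi_i-u_i,\qquad\hat e_i=\phi^n+y_i-u_i,\\
X_n=\sum_i\|e_i\|_1^2,\qquad Y_n=\sum_i\|\gh\lh e_i\|^2,\qquad X_{-1}=\vartheta^2 .
\end{gather*}
We have $\|e^0\|_1+\|e^0\|_\infty\le Ch^2$. By mass conservation, the mean of $e_i$ is $O(h^2)$. Hence
\begin{equation}\label{sob}
\|e_i\|_1\le C(\|\gh e_i\|+h^2),\qquad\|e_i\|_\infty\le C(Y_n^{1/2}+h^2).
\end{equation}

Let $\zeta\in(0,\alpha)$ be a small number, and let $\tau+h^2\le\zeta$. The constants below do not depend on $\zeta$ or $n$. We argue by induction. Assume that at every step $j<n$, trial $0$ was accepted with $\phi^{j+1}=\phi_s^j$, and that $X_j\le\zeta^2$ and $\max_i\|e_i^j\|_\infty\le\zeta$.

\emph{The predictor.} For $n\ge1$ we then have $\phi^n+y_i=\sum_jl_j(1+c_i)\phi_j^{n-1}$. The extrapolation error of the exact solution and of its discrete gradient is $O(\tau^s)$. Using \eqref{start} when $n=0$, we obtain
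\begin{equation}\label{pred}
\|e^n\|_1^2+\|\hat e_i\|_1^2\le C(X_{n-1}+\vartheta^2)\le C\zeta^2,\qquad\|e^n\|_\infty+\|\hat e_i\|_\infty\le C\zeta .
\end{equation}
For small $\zeta$, both $\phi^n$ and $\phi^n+y_i$ take values in $[-1+\alpha,1-\alpha]$, and they differ by at most $C\zeta$. So \eqref{adm} holds with $\hat\phi_i=\phi^n+y_i$, and $\mm_h[\hat\phi_i]$ is bounded below by a positive constant.

\emph{The error equation.} In trial $0$ we have $w=0$. With $d_i=z_i-z_i^*$, equations \eqref{s1}, \eqref{s2} and \eqref{cons} give
\begin{equation}\label{erreq}
e_i=e^n+\sum_ja_{ij}d_j,\qquad d_i=\tau\dv_h\big(-\eps^2\mm_h[\hat\phi_i]\gh\lh e_i+V_i\big)-\tau r_i,
\end{equation}
where
\[
V_i=\mm_h[\hat\phi_i]\gh\big(F'(\hat\phi_i)-F'(u_i)+q_i(e_i-\hat e_i)\big)+\big(\mm_h[\hat\phi_i]-\mm_h[u_i]\big)\gh\mu_i^* .
\]
The term involving $F'(\hat\phi_i)-F'(u_i)$ and the term involving $\mu_i^*$ are bounded in norm by $C\|\hat e_i\|_1$. Moreover, $|q_i|\le C$ and $|\gh q_i|\le C(1+|\gh e^n|+|\gh\hat e_i|)$. So
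\[
\|\gh(q_i(e_i-\hat e_i))\|\le C\|e_i-\hat e_i\|_1+C\big(\|e_i\|_\infty+\|\hat e_i\|_\infty\big)\big(\|e^n\|_1+\|\hat e_i\|_1\big).
\]
With \eqref{sob} and \eqref{pred}, this yields
\[
\|V_i\|^2\le C(X_n+X_{n-1}+\vartheta^2+\zeta^2Y_n).
\]

Test the second equation of \eqref{erreq} with $-b_i\lh e_i$, sum over $i$, and apply Lemma \ref{lem:radau} with $u=e^n$. Fix $\zeta$ so small that the term $\zeta^2Y_n$ is absorbed. Then, for some $c>0$,
\begin{equation}\label{e1}
\|\gh e_s\|^2-\|\gh e^n\|^2+c\tau Y_n\le C\tau(X_n+X_{n-1}+\vartheta^2).
\end{equation}
Testing the first equation of \eqref{erreq} with $-\lh e_i$, inserting the second, and using \eqref{sob} gives
\begin{equation}\label{e2}
X_n\le C(\|\gh e^n\|^2+\vartheta^2)+C\tau(Y_n+X_n+X_{n-1}).
\end{equation}
Both inequalities also hold at all earlier steps. Summing \eqref{e1} and inserting the result in \eqref{e2}, we obtain
\[
X_{n'}+\tau\sum_{j\le n'}Y_j\le C\vartheta^2+C\tau\sum_{j\le n'}X_j\qquad\text{for all }n'\le n.
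\]
For small $\tau$, the discrete Gr\"onwall inequality gives
\begin{equation}\label{e3}
X_n+\tau\sum_{j\le n}Y_j\le C\vartheta^2 .
\end{equation}

\emph{Closing the induction.} We use the familiar case distinction between $\tau$ and $h$. If $\tau\ge h^2$, then $\vartheta\le2\tau$, and \eqref{sob} and \eqref{e3} give $\|e_i\|_\infty\le C\tau^{-1/2}\vartheta\le C\tau^{1/2}$. If $\tau\le h^2$, then $\vartheta\le2h^2$, and the inverse inequality gives $\|e_i\|_\infty\le Ch^{-3/2}\vartheta\le Ch^{1/2}$. So $X_n\le\zeta^2$ and $\|e_i\|_\infty\le\zeta$, provided $\tau_0$ and $h_0$ are small.

It follows that $\|\phi_s\|_\infty\le1-\alpha\le\ell$. By Theorem \ref{thm:structure}(iii), trial $0$ is accepted and $\phi^{n+1}=\phi_s$. This closes the induction, and the estimate follows from \eqref{e3} and \eqref{sob}.
\end{proof}

\section{Concluding remarks}\label{sec:concl}
We have shown that linearity, arbitrary order in time, the bound, mass conservation and the original energy law are compatible for the Cahn--Hilliard equation with degenerate mobility. The resulting schemes converge without any coupling of $\tau$ and $h$, including for data that contain pure phases.

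The results have some limits. The rate $O(\tau^s+h^2)$ is proved only for smooth separated solutions. For general data, convergence holds along subsequences and without a rate. The spatial discretization is of second order on Cartesian grids. For potentials with $\Gamma>0$, we do not know whether a bounded number of solves per step suffices. Finally, the paper is purely analytical: we have not optimized the constant $\sigma$, and we report no computations.

\end{document}
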